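# Tight Single-Exponential Algorithm for Cycle Packing on Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cycle Packing problem on disk graphs: given an $n$-vertex intersection graph of disks of arbitrary radii and an integer $k$, find $k$ vertex-disjoint cycles. On planar graphs and on unit disk graphs, this takes $2^{O(\sqrt k)}n^{O(1)}$ time. We show that on disk graphs the optimal dependence on $k$ is single-exponential. We give a deterministic $2^{O(k)}n^{O(1)}$-time algorithm that needs no geometric representation. We also prove that there is no $2^{o(k)}n^{O(1)}$-time algorithm unless FPT = W[1], even if the disks have only two distinct radii. The lower bound does not use the exponential-time hypothesis.

## 1 Introduction

The Cycle Packing problem asks for $k$ vertex-disjoint cycles in an undirected graph. It is one of the oldest problems in parameterized complexity. The Erdős–Pósa theorem [13] and a $2^{O(w\log w)}n^{O(1)}$-time dynamic program for graphs of treewidth $w$ solve it in $2^{O(k\log^2k)}n^{O(1)}$ time. Lokshtanov et al. [19] removed a factor of $\log\log k$ from this exponent. The dependence on $w$ is optimal under the exponential-time hypothesis (ETH) [11], and also under FPT ≠ W[1] [25].

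Much faster algorithms are known on special graph classes. The running time drops to $2^{O(\sqrt k)}n^{O(1)}$ on planar graphs [6] and on graphs excluding a fixed minor [12]. For unit disk graphs, Fomin et al. [15, 14] gave the first subexponential algorithms, and An and Oh [3] reached $2^{O(\sqrt k)}n^{O(1)}$.

We consider *disk graphs*, the intersection graphs of closed disks of arbitrary radii. They include both planar graphs and unit disk graphs. Feedback Vertex Set and several other hitting problems have subexponential parameterized algorithms on disk graphs [21, 2], and Feedback Vertex Set has one even on string graphs [22]. The cycle packing number and the feedback vertex number of a disk graph differ by at most a constant factor (Lemma 4), so one might expect the same for Cycle Packing. To our knowledge, this was open. The best upper bound we are aware of is $2^{O(k\log k)}n^{O(1)}$, which follows from Lemma 4 and the treewidth algorithm.

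The choice of a hardness assumption now needs some care. Two recent preprints report subexponential algorithms for 3-SAT, which would refute ETH; see [24, 25] for accounts. We therefore work under FPT ≠ W[1]. As in [25], little-$o$ is effective: $o(k)$ means at most $k/\varphi(k)$ for a computable, nondecreasing and unbounded function $\varphi$.

**Our Result.** We determine the complexity of Cycle Packing on disk graphs up to a constant factor in the exponent.

**Theorem 1.** *Given a disk graph with $n$ vertices and an integer $k$, one can find $k$ vertex-disjoint cycles, or conclude that they do not exist, in deterministic time $2^{O(k)}n^{O(1)}$. No geometric representation is required.*

**Theorem 2.** *Unless FPT = W[1], Cycle Packing on disk graphs cannot be solved in time $2^{o(k)}n^{O(1)}$. This holds even if the disks are given, $k$ of them have a common radius, and all others have radius one.*

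Thus $k$ large disks suffice to destroy the subexponential behavior of unit disk graphs, and packing cycles in disk graphs is harder than hitting them. Appendix A shows that the same reduction applies to Odd Cycle Packing, excludes polynomial kernels, and gives a lower bound in terms of $n$.

## 2 Overview of Our Algorithm

We may assume that we have a feedback vertex set of size $f=O(k)$. We call its vertices *hubs* and denote the remaining forest by $T$. A solution consists of hubs and at most $f$ paths of $T$.

### 2.1 Standard Approach and Main Obstacles

The standard algorithm scans $T$ and records which pairs of hubs are joined by the paths built so far. In $2^{O(f)}$ time we can store a set of hubs, but we can store a pairing of only $O(f/\log f)$ hubs. So we want to assemble the solution in an order in which few paths are unfinished at any time. There are three obstacles.

**First issue.** The input has no small separators. The hubs may form a clique, or they may be disjoint large disks that are all traversed by the same $f$ paths.

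**Second issue.** The solution is not nearly planar either, since a large disk on one cycle can overlap all the other cycles. Moreover, cycles compete for the vertices of $T$, so unused edges of $T$ also tie them together.

**Third issue.** The forest may have size exponential in $k$. Even if a good separator exists, we cannot afford to guess its vertices.

### 2.2 Our Methods

**One special place per cycle.** Crossing edges of a disk graph create a triangle. An and Oh [3] use this to exchange heavily crossing cycles for triangles. We extend this exchange to circular sequences of cycles, which we call *rings*. An extremal solution has no ring. It follows that every cycle has one *special* vertex or edge, away from which it interacts with few other cycles on average (Section 4).

**Separating the solution.** We then show that the solution visits only $O(f)$ vertices with many non-special hub neighbors. Hence random separation [8] can delete the relevant unused edges at these vertices. Once each cycle is opened at its special place, few crossing pairs remain, and a separator theorem for string graphs applies. The separator can be moved onto a computable set of $f^{O(1)}$ vertices (Sections 5 and 6.1). Color coding [1] and dynamic programming complete the algorithm (Section 6.2).

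## 3 Preliminaries

We write $[a]=\{1,\dots,a\}$. A *packing* is a set of vertex-disjoint cycles. For the analysis only, fix a representation of the disk graph $G$. Identify each vertex $v$ with the center of its disk, let $r_v$ be its radius, and draw the edges as line segments. By slightly enlarging the disks and then perturbing them, we may assume that no three centers are collinear.

The following well-known fact is called the icf-property in [3].

**Observation 3.** *If two edges of $G$ cross, then three of their four endpoints form a triangle.*

*Proof.* If $xx'$ and $yy'$ cross, then
$$|xy|+|x'y'|\le |xx'|+|yy'|\le r_x+r_{x'}+r_y+r_{y'}.$$
So $xy$ or $x'y'$ is an edge. Likewise, $xy'$ or $x'y$ is an edge. Each of the four combinations gives a triangle. ∎

**Lemma 4.** *A disk graph without $k$ vertex-disjoint cycles has a feedback vertex set of size at most $8k$.*

*Proof.* Delete the fewer than $3k$ vertices of a maximal packing of triangles. The rest is planar by Observation 3. A planar graph without $k$ vertex-disjoint cycles has a feedback vertex set of size at most $5k$ [18]. ∎

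We use two further published results. A *string graph* is an intersection graph of curves in the plane.

**Theorem 5 (Matoušek [23]).** *Every string graph with $m\ge2$ edges has a set of $O(\sqrt m\log m)$ vertices whose removal leaves components each containing at most $2/3$ of the vertices.*

**Theorem 6 (Naor, Schulman and Srinivasan [26]).** *Given a set $W$ and an integer $t$, each of the following can be computed in time $2^{O(t)}|W|^{O(1)}$.*

- *(a) A family of subsets of $W$ such that, for all disjoint $W_1,W_2\subseteq W$ with $|W_1|+|W_2|\le t$, some member contains $W_1$ and avoids $W_2$.*
- *(b) A family of maps $W\to[t]$ such that every subset of size at most $t$ is mapped injectively by some member.*

**Hubs and links.** In Sections 4–6, $F$ is a feedback vertex set of $G$, $f=|F|$, and $T=G-F$. We assume that $f$ exceeds a suitable constant, since otherwise the treewidth algorithm runs in polynomial time. We root each tree of $T$ and write $T_x$ for the subtree of the descendants of $x$, including $x$.

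The *links* of a cycle $C$ are the components of $C-F$. The *anchors* of a link are the hubs next to it on $C$. A packing has at most $f$ cycles and at most $f$ links. Since $T$ is a forest, every link is an induced path, and fewer than $f$ edges of $T$ join two different links of a packing. A cycle is *long* if it is not a triangle. A cycle with at least two links is long, and each of its links has two distinct anchors.

## 4 Properties of Vertex-Disjoint Cycles

### 4.1 Choice of the Packing

We start with a marking step, similar to the leaf reductions in [19, 20]. For distinct hubs $a$ and $b$, call $x\in V(T)$ a *junction* for $\{a,b\}$ if $T_x$ contains neighbors of both $a$ and $b$, but no child $y$ of $x$ has this property. Junctions for the same pair have disjoint subtrees. For each pair, mark $2f$ junctions, or all of them if there are fewer. The *spine* consists of the marked vertices and their ancestors.

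For a packing, let $\Phi$ be its number of long cycles plus twice the number of hubs it uses. Fix a packing $\Gamma$ by the following rules, in this order:

1. $\Gamma$ has the maximum number of cycles.
2. $\Phi$ is minimum.
3. Among the links of cycles with at least two links, as few as possible avoid the spine.

From now on, "long cycle" and "link" refer to $\Gamma$. A vertex of $T$ is *free* if it is on no cycle of $\Gamma$.

**Lemma 7.**

- *(a) If $C$ is a long cycle, then no triangle consists only of vertices of $C$ and free vertices.*
- *(b) If a cycle of $\Gamma$ has at least two links, then all its links meet the spine.*

*Proof.* For (a), replacing $C$ by such a triangle would decrease $\Phi$.

For (b), suppose that a link $L$ with anchors $a\ne b$ avoids the spine, and let $x$ be its top vertex. Then $T_x$ avoids the spine and contains a junction for $\{a,b\}$. This junction is unmarked, so $2f$ other junctions for the pair are marked. A path that meets a subtree $T_y$ has an end in it. Hence the other links meet at most $2f-2$ of the subtrees of these marked junctions.

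Take a marked junction $y$ whose subtree they avoid. In $T_y$, choose a path from a neighbor of $a$ to a neighbor of $b$. It passes through $y$, since $y$ is a junction. Replacing $L$ by this path preserves $\Phi$ and contradicts rule 3. ∎

### 4.2 Contacts and Rings

Partition $V(T)$ into subtrees called *territories*. A tree without links is one territory. In every other tree, grow the links until they cover the tree, so that each territory contains exactly one link.

A *loop* of a hub $b$ is a path of $T$ with two distinct ends, both adjacent to $b$. It forms a cycle together with $b$. A hub is *rich* in a territory if it has six disjoint loops there. Two distinct hubs are *partners* if they are rich in a common territory.

A *place* of a long cycle is one of its vertices or edges, viewed as a set of one or two vertices. A *contact* is a pair $(\tau,\sigma)$ of disjoint places of long cycles such that either

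- $\tau\cup\sigma$ is the vertex set of a triangle, or
- $\tau=\{b\}$ and $\sigma=\{b'\}$ for partners $b$ and $b'$.

We call $\tau$ its *near side* and $\sigma$ its *far side*. Reversing a contact gives a contact.

A *ring* consists of distinct long cycles $C_1,\dots,C_m$, where $m\ge1$, and disjoint places $\sigma_i,\tau_i$ of each $C_i$, such that $(\tau_i,\sigma_{i+1})$ is a contact for every $i$. Indices are taken modulo $m$.

**Lemma 8.** *There is no ring. In particular, the two sides of a contact lie on different cycles.*

*Proof.* Take a ring with $m$ minimum. Suppose that $j$ of its contacts are of the second kind, and for each of them fix a territory in which both hubs are rich. These territories are distinct. Indeed, if $(\tau_i,\sigma_{i+1})$ and $(\tau_{i'},\sigma_{i'+1})$ with $i<i'$ used the same territory, then $(\tau_{i'},\sigma_{i+1})$ would be a contact, and $C_{i+1},\dots,C_{i'}$ would form a shorter ring.

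Consider one of these contacts, with hubs $b$ and $b'$. Its territory meets at most one cycle of $\Gamma$, so it contains at most four vertices of the places of the ring. Thus each of $b,b'$ has two disjoint loops in the territory that avoid these places. Among these four loops, take one whose top vertex is deepest. Any of the others that meets it contains this top vertex. Hence it misses one of the two loops of the other hub. We obtain two disjoint cycles, one through $b$ and one through $b'$.

Together with the $m-j$ triangles given by the other contacts, we have $m+j$ disjoint new cycles. Apart from $C_1,\dots,C_m$, they meet at most $j$ cycles of $\Gamma$. Since $\Gamma$ is maximum, they meet exactly $j$ such cycles. Exchange these $m+j$ old cycles for the new ones.

The number of long cycles grows by at most $2j-m$. All hubs of the new cycles come from $C_1,\dots,C_m$, so the number of hubs used falls by at least $j$. Therefore $\Phi$ falls by at least $m$, a contradiction. ∎

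### 4.3 Special Places

The next lemma is related to the fact that logarithmic color degrees force a properly colored cycle in an edge-colored graph; see [16].

**Lemma 9.** *There is a number $\rho=O(\log^3f)$ for which the following holds. The long cycles can be ordered, and each long cycle $C$ can be assigned a place $S_C$ and a set $U_C$ of at most $\rho$ vertices, so that every contact $(\tau,\sigma)$ from $C$ to a later cycle satisfies*
$$\tau\cap S_C\ne\emptyset\quad\text{or}\quad\sigma\cap U_C\ne\emptyset .$$

*Proof.* Let $\mathcal D$ be a nonempty set of long cycles, and consider only contacts within $\mathcal D$. It suffices to find one $C\in\mathcal D$ that has suitable sets $S_C$ and $U_C$. We can then put $C$ first and repeat with $\mathcal D\setminus\{C\}$. Suppose that no such $C$ exists. Let $\delta=O(\log f)$ be an integer with $(6/7)^\delta<1/f$.

We give each $C\in\mathcal D$ at most seven *ports*. A port is a set of at most $2\delta$ vertices of $C$, and we require two conditions.

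- **(P1)** Every place of $C$ is disjoint from some port.
- **(P2)** For each port, among the contacts whose near side lies in it, either $\delta$ lead to distinct cycles, or $2\delta+1$ have pairwise disjoint far sides on a single cycle.

Take a maximal family $\mathcal M$ of contacts from $C$ whose near sides are pairwise disjoint and whose far sides are pairwise disjoint. They lead to distinct cycles, since two leading to the same cycle would form a ring with $m=2$.

*Case 1: $|\mathcal M|\ge3\delta$.* Take three disjoint groups of $\delta$ contacts from $\mathcal M$. The union of the near sides in each group is a port. The three ports are disjoint, so (P1) holds, and (P2) is immediate.

*Case 2: $|\mathcal M|<3\delta$.* Call a place of $C$ *dense* if it is the near side of $\delta(2\delta+1)$ contacts with pairwise disjoint far sides. A dense place satisfies (P2). For any other place, fewer than $2\delta(2\delta+1)$ vertices hit the far sides of all its contacts.

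At most $18\delta$ places meet a near side of $\mathcal M$. Let $U$ be the union of the far sides of $\mathcal M$ and of these hitting sets for the non-dense places among them. Then $|U|=O(\delta^3)$. By the maximality of $\mathcal M$, every contact from $C$ has a dense near side or a far side meeting $U$. If some place met all dense places, it could serve as $S_C$, with $U_C=U$. So no place does.

Choose a dense place $\tau_0$. For each $x\in\tau_0$, choose a dense place $\tau_x$ avoiding $x$. For each $y\in\tau_x$ such that $\{x,y\}$ is a place, choose a dense place avoiding $\{x,y\}$. These at most seven places satisfy (P1), and they are the ports.

Now let every $C\in\mathcal D$ choose one of its ports $O_C$, uniformly and independently. Call a contact $(\tau,\sigma)$ from $C$ to $C'$ *usable* if $\tau\subseteq O_C$ and $\sigma\cap O_{C'}=\emptyset$. Fix $C$ and condition on $O_C$.

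Under the second alternative of (P2), a usable contact from $C$ always exists, because ports have at most $2\delta$ vertices. Under the first, (P1) and independence show that none exists with probability at most $(6/7)^\delta<1/f$. Thus, for some choice of ports, every cycle of $\mathcal D$ has a usable contact. Following these contacts until a cycle repeats gives a ring, contrary to Lemma 8. ∎

The vertices of the places $S_C$ are called *special*.

## 5 Separator of a Packing

Let $D=\lceil f^{0.1}\rceil$, so that $\rho\le D$. Call a hub *ordinary* if it lies on a long cycle and is not special. Let $Z$ be the set of ordinary hubs with at least $D-1$ ordinary partners, and let $B$ be the set of the remaining ordinary hubs.

**Lemma 10.** *We have $|Z|=O(\rho f^{0.9})$. In each territory, fewer than $D$ hubs of $B$ are rich.*

*Proof.* If two ordinary hubs are partners and the earlier one lies on $C$, then the later one belongs to $U_C$. So there are at most $\rho f$ such pairs, and $|Z|\le2\rho f/(D-1)$. If $D$ ordinary hubs are rich in the same territory, then all of them belong to $Z$. ∎

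### 5.1 Heavy Vertices

A vertex of $T$ is *heavy* if it has at least $4D$ neighbors in $B$. We bound the number of heavy vertices used by $\Gamma$ with a sampling argument in the style of Clarkson and Shor [10].

**Lemma 11.** *The cycles of $\Gamma$ contain $O(f)$ heavy vertices.*

*Proof.* The triangles of $\Gamma$ contain at most $2f$ vertices of $T$, so we consider only long cycles. Form $B'$ by taking each hub of $B$ independently with probability $1/(4D)$. A link of a long cycle is *clean* if no hub of $B'$ is rich in its territory. A hub of $B'$ has at most eleven neighbors on a clean link, since twelve would give six disjoint loops.

A heavy vertex is *active* if it lies on a clean link and has a neighbor in $B'$. By Lemma 10, each heavy vertex of a long cycle is active with probability at least $1-1/4-1/e>1/3$. It suffices to show that the expected number of active vertices is $O(f)$.

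A *petal* of a hub is an edge of $T$ whose ends are both adjacent to that hub. Let $Y$ consist of the ends of the following edges:

1. edges of $T$ joining two different links;
2. edges of links that contain a special vertex;
3. all other edges of clean links that are petals of hubs of $B'$.

There are $O(f)$ edges of the first two kinds. For the third kind, count the pairs $(b,L)$ in which $b\in B$ has a petal $e$ on a link $L$ of a long cycle, and $e$ contains no special vertex. Then $(\{b\},e)$ is a contact. Let $b$ lie on $C$ and $L$ on $C'$.

If $C$ is earlier, then $e$ meets $U_C$, which leaves at most $\rho$ links for each $b$. If $C'$ is earlier, then $b\in U_{C'}$, which leaves at most $\rho$ hubs for each $L$. So there are at most $2\rho f$ pairs. Each contributes at most ten edges of the third kind, and only if $b\in B'$. Since $\rho\le D$, the expected size of $Y$ is $O(f)$.

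Deleting $Y$ from the clean links leaves at most $f+|Y|$ paths. Join each active vertex $x\notin Y$ to a hub $b\in B'$ that minimizes $|xb|-r_b$. Since $x$ has a neighbor in $B'$, this *spoke* $xb$ is an edge of $G$. We claim that the paths and spokes have no crossing.

- Two path edges do not cross, by Observation 3, since $T$ has no triangle.
- If spokes $xb$ and $x'b'$ crossed, we would have $|xb'|+|x'b|<|xb|+|x'b'|$, contrary to the choice of $b$ and $b'$.
- If a spoke $xb$ crossed a path edge $yz$, then by Observation 3 two of $x,y,z$ would form a petal of $b$. This petal either joins two links or lies on a clean link. In both cases its ends are in $Y$, a contradiction.

Contracting the paths gives a planar bipartite graph with at most $2f+|Y|$ vertices. It has at most $2(2f+|Y|)$ adjacent pairs, and each arises from at most eleven spokes. So there are $O(f+|Y|)$ active vertices. ∎

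A *side edge* is an edge of $T$ that lies on no link, has an end on a link, and lies on a path of $T$ between two links. There are at most $2f$ side edges. To see this, contract the links and root each tree containing a link at one of them. Each link has at most one side edge above it. Each side edge below a link can be charged to a nearest link beneath that edge, and no link is charged twice.

Call a set $E_0\subseteq E(T)$ *good* if it contains no edge of a link and contains every side edge with a heavy end. Apply Theorem 6(a) to the set of edges of $T$ with a heavy end. By Lemma 11, only $O(f)$ of them are side edges or edges of links. So, given $B$, we can compute in $2^{O(f)}n^{O(1)}$ time a family of edge sets one of which is good. Fix such a set $E_0$, and let $T'=T-E_0$.

### 5.2 Analysis of Crossings

Let $G^*$ be the union of the long cycles and of all paths of $T'$ whose two ends lie on long cycles.

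**Lemma 12.** *There are vertex sets $X_1$ and $X_2$ such that each component of $G^*-(X_1\cup X_2)$ contains at most $3f^{0.9}$ hubs, and*

- *$|X_1|=O(f^{0.7})$,*
- *$|X_2|=O(\rho f^{0.9})$, and every vertex of $X_2$ is a hub or is heavy.*

*Proof.* A vertex of $G^*$ is a *landmark* if it is a hub, an end of a link, a special vertex, a neighbor of a special vertex along its cycle, or a vertex of degree at least three in $G^*$. All other vertices have degree two. The landmarks split $G^*$ into paths, which we call *arcs*. Every leaf of the forest $G^*-F$ is an end of a link, so there are $O(f)$ landmarks and $O(f)$ arcs. We use the following property.

> $(*)$ If a vertex $x$ of a link is incident to an edge of $G^*$ that lies on no long cycle, then $x$ is a landmark and is not heavy.

Indeed, if $x$ is on a long cycle, then it has degree at least three and the edge is a side edge. If $x$ is on a triangle, then it is an end of a link. It is also an inner vertex of a path of $T'$ between long cycles, and one of the two edges of that path at $x$ is a side edge. In both cases, a side edge at $x$ survives in $T'$, so $x$ is not heavy.

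Let $A$ be the set of special vertices that are hubs or are heavy. By $(*)$, they have degree two in $G^*$. Let $H=G^*-(A\cup Z)$. Every arc incident to $A\cup Z$ is a single edge, so $H$ is a union of landmarks and arcs. Its hubs are those of $B$.

**Claim.** *Only $O(Df)$ pairs of arcs of $H$ cross.*

Say that a pair of arcs has *type 1* if one of them has an end that is a non-heavy vertex of $T$ and is adjacent in $G$ to a hub of the other. Each hub lies on two arcs, so there are $O(Df)$ pairs of type 1.

Suppose that an edge $e$ of an arc $\alpha$ crosses an edge $e'$ of an arc $\alpha'$. Let $t$ be the triangle given by Observation 3. It contains a hub, and it meets both $e$ and $e'$.

First suppose that one of the edges, say $e'$, lies on no long cycle. Then $e'$ is an edge of $T$, so $t$ contains a hub $b$ of $e$, and $e$ lies on a long cycle. By Lemma 7(a), some vertex $x\in t\cap e'$ is not free. By $(*)$, $x$ is a non-heavy end of $\alpha'$. It is adjacent to $b$, so the pair has type 1.

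Now suppose that both edges lie on long cycles. Then $(t\cap e,\,t\cap e')$ is a contact. By symmetry, assume that $e$ lies on the earlier cycle $C$. Lemma 9 leaves two cases.

- The set $t\cap e'$ meets $U_C$. For each $\alpha$, this leaves at most $2\rho$ choices of $\alpha'$. So there are $O(\rho f)$ such pairs.
- The set $t\cap e$ contains a special vertex $s$. Since $s\notin A$, it is a non-heavy vertex of $T$ and an end of $\alpha$. If $t\cap e'$ contains a hub, the pair has type 1. Otherwise, an edge of $T$ joins $s$ to a vertex of $e'$. Fewer than $f$ edges of $T$ join different links, and each accounts for at most four pairs.

This proves the claim.

Replace each landmark of $H$ by a tiny circle around it, and trim the arcs so that they end on these circles. The circles and trimmed arcs define a string graph with $O(f)$ vertices and $O(Df)$ edges. Apply Theorem 5 recursively to every component with more than $f^{0.9}$ vertices. There are $O(\log f)$ levels, each with $O(f^{0.1})$ such components. So we remove
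$$O\big(f^{0.1}\sqrt{Df}\,\log^2f\big)=O(f^{0.7})$$
vertices in total. Let $X_1$ consist of the removed landmarks and the ends of the removed arcs. Every component of $H-X_1$ has at most $f^{0.9}$ landmarks.

Let $X_2$ consist of $Z$ and of $A\cap V(C)$ for every long cycle $C$ that meets $X_1\cup Z$. By Lemma 10, it has the required size.

For any other long cycle $C$, the set $A\cap V(C)$ is empty or a place. So $C-A$ is connected and lies in one component of $H-X_1$, and it contains a landmark. The at most two vertices of $A\cap V(C)$ have no neighbors in $G^*$ outside $C$. Putting them back therefore merges no components, and at most triples the number of landmarks in each. ∎

### 5.3 Skeleton of the Forest

We now compute from $B$ a small set $P\subseteq V(T)$, called the *skeleton*. Greedy partitions of this kind also appear in [22].

Put into $P$ every spine vertex that is a root or whose number of children on the spine is not one. The spine has $O(f^3)$ leaves. So there are $O(f^3)$ such vertices, and the rest of the spine consists of $O(f^3)$ paths.

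For a spine vertex $x$, let $\beta(x)$ consist of $x$ and the subtrees of its children off the spine. Scan each of the paths from top to bottom and accumulate the sets $\beta(x)$. As soon as the accumulated set has at least $D$ neighbors in $B$, put the current vertex into $P$ and restart with the empty set. The components of $T-P$ are called *blocks*.

**Lemma 13.** *We have $|P|=O(f^5)$. Every block has at most two neighbors in $P$. Every block that meets the spine has fewer than $D$ neighbors in $B$.*

*Proof.* A block that avoids the spine has at most one neighbor in $P$. Any other block is the union of the sets $\beta(x)$ over a subpath on which the threshold was not reached. This proves the last two statements.

Fix one scanned path, and let $I_1,I_2,\dots$ be the accumulated sets that reached the threshold. They are disjoint subtrees of one tree, which has at most $f$ territories. So all but at most $f$ of them lie within a single territory. By Lemma 10, each such set is adjacent to a hub that is not rich in its territory.

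Suppose that a hub is adjacent to twelve of the sets in one territory. Pair them consecutively, and join the hub's neighbors in each pair by a path. These paths are six disjoint loops in the territory, so the hub is rich there. Hence each territory contains at most $11f$ of the sets. The scanned path thus contributes $O(f^2)$ vertices to $P$. ∎

## 6 Algorithm for Cycle Packing

For $Q\subseteq P$, let $F^+=F\cup Q$ and $T^+=T'-Q$. The *segments* of a cycle $C$ are the components of $C-F^+$. The anchors of a segment are the vertices of $F^+$ next to it on $C$. A cycle is *simple* if it has at most one segment, and *compound* otherwise. Compound cycles are long. Let $N$ be the union of $T^+$ and the compound cycles of $\Gamma$.

### 6.1 Moving the Separator to the Skeleton

**Lemma 14.** *There are sets $Q\subseteq P$ and $X$ with $Q\subseteq X\subseteq F^+$ and $|X|=O(\rho f^{0.9})$ such that each component of $N-X$ contains at most $3f^{0.9}$ hubs.*

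*Proof.* Let $X_0=X_1\cup X_2$ be as in Lemma 12. Call a block *open* if it meets $X_0$. Let $Q$ consist of $X_0\cap P$ and the neighbors in $P$ of all open blocks. By Lemma 13, $|Q|\le2|X_0|$. Every segment lies inside an open block or avoids all open blocks. Let $X$ consist of $Q$, of $X_0\cap F$, and of the anchors of all segments of compound cycles that lie in open blocks.

All neighbors in $N$ of an open block belong to $X$. So a path of $N-X$ between two hubs avoids the open blocks, and hence avoids $X_0$. It consists of edges of long cycles and of paths of $T'$ between long cycles. It therefore lies in $G^*-X_0$, and Lemma 12 gives the bound on the components.

It remains to count the segments of compound cycles in open blocks. At most $2(|Q|+|Z|)$ of them have an anchor in $Q\cup Z$. Let $L$ be any other one. Then $L$ is a link, and its cycle $C$ has another link.

By Lemma 7(b), the block of $L$ meets the spine, so it has fewer than $D$ neighbors in $B$. It therefore contains no heavy vertex, and must contain a vertex of $X_1$. The two anchors of $L$ are not both special, since otherwise $C$ would consist of $L$ and the edge $S_C$. So one anchor belongs to $B$. There are thus at most $2D|X_1|=O(f^{0.8})$ such segments. ∎

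Let $\ell=\lceil f^{0.95}\rceil$. Since $f$ is large, $|X|+3f^{0.9}\le\ell$. Note that $f^{O(\ell)}=2^{O(f)}$.

### 6.2 Dynamic Programming

Suppose that $E_0$ and $Q$ are given. A *brick* is a tree of $T^+$ or an edge of $G[F^+]$. The packing $\Gamma$ uses at most $|F^+|$ bricks. By Theorem 6(b), we may assume that we have a coloring of the bricks with $|F^+|$ colors in which those used by $\Gamma$ have distinct colors.

**Subproblems.** A *fragment* is a subgraph of $G$ that is a disjoint union of cycles and of at most $\ell$ paths, each with two distinct ends in $F^+$. It carries a set of colors, called its *palette*. Its *signature* consists of its palette, the degree of each vertex of $F^+$, the pairs of ends of its paths, and its number of cycles. There are $2^{O(f)}f^{O(\ell)}=2^{O(f)}$ signatures.

A *connection* in a tree $K$ of $T^+$ is a path of $K$ together with two edges joining its ends to two distinct vertices of $F^+$. There are three kinds of *basic* fragments.

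- **(F1)** An edge of $G[F^+]$. Its palette consists of its color.
- **(F2)** A cycle of $G[F^+]$. Its palette is empty.
- **(F3)** For a tree $K$ of $T^+$, a fragment made of at most $\ell$ connections in $K$ and any number of simple cycles with their segments in $K$, all using disjoint paths of $K$. Its palette consists of the color of $K$.

**Lemma 15.** *The signatures of all basic fragments can be computed in $2^{O(f)}n^{O(1)}$ time.*

*Proof.* By the usual dynamic program over subsets, tabulate the vertex sets of all cycles of $G[F^+]$ and of all paths with given ends. This handles (F1) and (F2).

For (F3), try each tree $K$ and each of the $f^{O(\ell)}$ lists of at most $\ell$ pairs of ends for the connections. Process $K$ bottom-up, adding the children of a vertex $x$ one at a time. A record stores:

- the entries of the list realized so far;
- the number of completed simple cycles, and the set of their vertices in $F^+$;
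- whether $x$ is unused, on a completed path, or the top of an unfinished path. In the last case it also stores the anchor $a\in F^+$ at the bottom of that path, and whether the path is a single vertex.

An unfinished path can be extended to the parent of $x$. It can also be completed, either by an edge from $x$ to some $a'\in F^+$, or by joining it to an unfinished path with anchor $a'$ from another child.

A completed path either realizes an entry $\{a,a'\}$ of the list, or is closed into a simple cycle by a tabulated $a$–$a'$ path. In the latter case, the tabulated path must avoid the other simple cycles, and if $a=a'$ the completed path must have at least two vertices. Two records are merged only if their entries and their vertex sets are disjoint.

There are $2^{O(f)}$ records per vertex. At the root, keep the records that realize the whole list and give every vertex of $F^+$ total degree at most two. Each of them determines a signature. ∎

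**Relation of the subproblems.** Start with the empty fragment. A basic fragment may be added to the current one if their palettes are disjoint, their degrees sum to at most two at each vertex of $F^+$, and the union has at most $\ell$ paths. The new palette is the union of the two palettes.

The two subgraphs share no vertex of $T^+$, because they use different trees. They also share no edge of $G[F^+]$. Indeed, the palettes prevent an edge from being added twice by (F1), and an edge added by (F2) or (F3) already has both ends of degree two. Hence the union is a fragment, and its signature is determined by the two signatures. We can therefore compute all reachable signatures, with one fragment for each, in $2^{O(f)}n^{O(1)}$ time.

**Lemma 16.** *For the set $Q$ of Lemma 14, the union of the cycles of $\Gamma$ is reachable.*

*Proof.* Since $E_0$ is good, each segment of $\Gamma$ lies in a tree of $T^+$. Split $\Gamma$ into the following parts:

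- each cycle contained in $G[F^+]$;
- each edge of $G[F^+]$ that lies on a compound cycle;
- for each tree $K$ used by $\Gamma$, the simple cycles with their segments in $K$, together with the segments of compound cycles in $K$ and the edges to their anchors.

A tree $K$ lies in one component of $N-X$. The ends of its connections lie in $X$ or are hubs of that component. There are at most $\ell$ such vertices, each of degree at most two, so $K$ has at most $\ell$ connections. Thus all parts are basic fragments, and their palettes are disjoint.

First add the cycles contained in $G[F^+]$ and the edge parts with both ends in $X$. Then go through the components of $N-X$ one at a time, adding the remaining edge parts incident to the current component and the parts of its trees. At any moment, a vertex of degree one lies in $X$ or is a hub of the current component. So there are never more than $\ell$ paths. ∎

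**Theorem 17.** *Given a disk graph $G$ and a feedback vertex set of size $f$, a maximum packing can be computed in $2^{O(f)}n^{O(1)}$ time.*

*Proof.* Try every $B\subseteq F$. Compute the skeleton $P$, and skip this choice if $|P|$ exceeds the bound of Lemma 13. Then try every $E_0$ in the family of Section 5.1, every $Q\subseteq P$ with $|Q|\le\ell$, and every coloring from Theorem 6(b). This gives $2^{O(f)}n^{O(1)}$ combinations.

Run the dynamic program for each combination, and return the cycles of a reachable fragment with the most cycles. These always form a packing. By Lemma 16, the packing is maximum for at least one combination. No step uses the representation of $G$. ∎

*Proof of Theorem 1.* Compute a 2-approximate feedback vertex set [4]. If it has more than $16(k+1)$ vertices, then $G$ has $k+1$ disjoint cycles by Lemma 4. In that case delete any vertex, which leaves a disk graph with $k$ disjoint cycles, and repeat. When this stops, apply Theorem 17 with $f\le16(k+1)$. ∎

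## 7 Lower Bound for Disk Graphs

We reduce from the following problem, which we call *Grouped Exact Cover*. The input consists of lists $\mathcal F_1,\dots,\mathcal F_m$, each containing $2^d$ subsets of $[\mu]$, with repetitions allowed. All sets of $\mathcal F_g$ have the same size $s_g\ge1$, and $\sum_gs_g=\mu$. The question is whether one can choose a set from each list so that the chosen sets partition $[\mu]$.

**Lemma 18.** *Let $k=2\mu+md$. From an instance of Grouped Exact Cover, one can construct in polynomial time $O(2^d\mu)$ unit disks and $k$ disks of a common larger radius with the following property. For a yes-instance, the disk graph has $k$ vertex-disjoint odd cycles. For a no-instance, it does not have $k$ vertex-disjoint cycles.*

The construction uses $d$ cycles to select one of $2^d$ sets. This idea comes from the Disjoint Factors composition of Bodlaender, Thomassé and Yeo [7]; see also [17]. In their graphs, the neighborhoods of the hubs are arbitrary. To realize the graph by disks, we make the neighborhoods nested, so that one hub can stand in for another. A folded selector and a counting argument make such substitutions useless.

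### 7.1 Construction

The graph consists of a clique $h_1,\dots,h_k$ and $m$ disjoint paths. Each path vertex has a *depth* in $[k]$, and a vertex of depth $z$ is adjacent to exactly $h_1,\dots,h_z$ in the clique.

Let $q=2\mu$, and let $\lambda_l=q+lm$ for $0\le l\le d$. Thus $\lambda_0=q$ and $\lambda_d=k$. For $S\subseteq[\mu]$, put
$$\bar S=S\cup\{q+1-a:a\in S\}.$$
The elements of $\bar S$ sum to $|S|(q+1)$.

We associate a word $w(\mathcal F)$ with every list $\mathcal F$ of $2^l$ sets. If $\mathcal F$ consists of one set $S$, the word lists the elements of $\bar S$, each twice in a row. If $l\ge1$ and the two halves of $\mathcal F$ are $\mathcal F'$ and $\mathcal F''$, then
$$w(\mathcal F)=w(\mathcal F')\;\lambda_l\;w(\mathcal F'')^{\mathrm{rev}}\;\lambda_l ,$$
where rev denotes reversal. All these words have even length. The sequence of depths along the $g$-th path is $k$ followed by $w(\mathcal F_g)$. The total number of path vertices is $n_0=O(2^d\mu)$.

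**Realization by disks.** Give the path vertices $x$-coordinates in $[0,3n_0]$, increasing by $3/2$ along each path and by $3$ between paths. A vertex of depth $z$ becomes the unit disk centered at $(x,-z/k)$. Consecutive vertices of a path are at distance at most $\sqrt{9/4+1}<2$. All other pairs are at distance at least $3$.

Let $R=9kn_0^2$. The vertex $h_i$ becomes the disk of radius $R$ centered at $\big(0,\,-R-1-(i-\tfrac12)/k\big)$. These disks pairwise intersect. The vertical distance from the center of $h_i$ to a center of depth $z$ is $R+1+(i-\tfrac12-z)/k$. If $i>z$, this exceeds $R+1$, so the two disks are disjoint. If $i\le z$, the squared distance between the centers is at most
$$\Big(R+1-\frac1{2k}\Big)^2+9n_0^2\le(R+1)^2,$$
so they intersect. Thus the disks represent the graph.

### 7.2 Proof of Lemma 18

Let $\mathcal F$ be a list of $2^l$ sets. An *$l$-path for $\mathcal F$* is a subpath that, read in one of its two directions, consists of a vertex of depth at least $\lambda_l$ followed by $w(\mathcal F)$. The $g$-th path is a $d$-path for $\mathcal F_g$.

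For $l\ge1$, an $l$-path has exactly three vertices of depth greater than $\lambda_{l-1}$: its first vertex, a middle vertex, and its last vertex. All three have depth at least $\lambda_l$. There are three ways to delete the subpath between two of them.

- Deleting from the first to the middle leaves an $(l-1)$-path for $\mathcal F''$, read backwards.
- Deleting from the middle to the last leaves an $(l-1)$-path for $\mathcal F'$.
- Deleting from the first to the last leaves nothing.

**From a partition to cycles.** Suppose that sets $S_g\in\mathcal F_g$ partition $[\mu]$. For $l=d,\dots,1$, use one of the first two deletions on the $g$-th path so that the half containing $S_g$ remains. Close the deleted subpath into a cycle with $h_{\lambda_{l-1}+g}$. The subpath has an even number of vertices, so the cycle is odd.

Finally, a $0$-path for $S_g$ remains. For each $a\in\bar S_g$, its two consecutive vertices for $a$ form a triangle with $h_a$. The sets $\bar S_g$ partition $[q]$, so we obtain $md+q=k$ disjoint odd cycles.

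**From cycles to a partition.** Suppose that there are $k$ disjoint cycles. Every cycle contains a clique vertex, so each contains exactly one. The cycle of $h_i$ consists of $h_i$ and a subpath $L_i$ with two distinct ends of depth at least $i$.

We claim that, after deleting all $L_i$ with $i>\lambda_l$, what remains of each path is empty or is an $l$-path for a sublist of its list. This holds for $l=d$. Suppose that it holds for some $l\ge1$. The $m$ subpaths $L_i$ with $\lambda_{l-1}<i\le\lambda_l$ have both ends of depth greater than $\lambda_{l-1}$. Each remainder has at most three such vertices, so it contains at most one of these subpaths, and hence exactly one. The three cases above give the claim for $l-1$.

For $l=0$, the remainder of the $g$-th path is a $0$-path for some $S_g\in\mathcal F_g$, or it is empty, in which case we put $S_g=\emptyset$. For $\theta\in[q]$, let $c_{g,\theta}$ be the number of elements of $\bar S_g$ that are at least $\theta$. The $g$-th remainder has at most $2c_{g,\theta}+1$ vertices of depth at least $\theta$. It therefore contains at most $c_{g,\theta}$ of the subpaths $L_\theta,\dots,L_q$. Hence
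$$\sum_gc_{g,\theta}\ \ge\ q-\theta+1\qquad\text{for every }\theta\in[q].$$

Sum these inequalities over $\theta$. The right side becomes $q(q+1)/2$. The left side becomes
$$\sum_g|S_g|(q+1)\le\mu(q+1)=q(q+1)/2 .$$
So all the inequalities are equalities. It follows that no $S_g$ is empty, and that each element of $[q]$ lies in exactly one $\bar S_g$. Thus the sets $S_g$ partition $[\mu]$. ∎

### 7.3 Proof of Theorem 2

We use the binary encoding of a clique and the running-time transfer described in [9, 25]. Take an instance of Multicolored Clique with $\nu$ vertices and $\kappa$ color classes, where $2\le\kappa\le\nu$. This problem is W[1]-hard when parameterized by $\kappa$. Give each vertex $v$ a distinct binary name $v_1\cdots v_t$, where $t=\lceil\log_2\nu\rceil$.

The universe consists of the tuples $(i,j,p,b)$ with distinct $i,j\in[\kappa]$, $p\in[t]$ and $b\in\{0,1\}$. There are two kinds of lists.

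- The list of class $i$ contains, for each vertex $v$ of that class, the set $\{(i,j,p,v_p):j\ne i,\ p\in[t]\}$.
- The list of a pair $\{i,j\}$ contains, for each edge $vw$ with $v$ in class $i$ and $w$ in class $j$, the set $\{(i,j,p,1-v_p),\,(j,i,p,1-w_p):p\in[t]\}$.

If a list is empty, we answer no. Otherwise, we repeat sets until each list has length $2^d$, where $d=2t$. The set sizes of the lists add up to the size $2t\kappa(\kappa-1)$ of the universe. A choice of sets is a partition exactly when every chosen edge joins the two corresponding chosen vertices, that is, when it describes a multicolored clique.

Lemma 18 now gives an equivalent instance of Cycle Packing of size $\nu^{O(1)}$ with $k=O(\kappa^2\log\nu)$. Suppose that it can be solved in time $2^{k/\varphi(k)}\nu^{O(1)}$. If $\varphi(k)\ge\kappa^2$, this is polynomial in $\nu$. Otherwise, $k$ is bounded by a computable function of $\kappa$. In both cases Multicolored Clique is solved in FPT time, so FPT = W[1]. ∎

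## A Applications of the Reduction

### A.1 Odd Cycle Packing

The cycles built for a yes-instance in Lemma 18 are odd, and a no-instance has no $k$ disjoint cycles of any parity. This gives the following.

**Corollary 19.** *Theorem 2 also holds for Odd Cycle Packing.*

### A.2 Kernelization

**Corollary 20.** *Unless NP ⊆ coNP/poly, Cycle Packing has no polynomial kernel on disk graphs with two radii.*

*Proof.* Take $r$ instances of Multicolored Clique with the same number of classes and at most $s$ vertices each. Their disjoint union is a yes-instance exactly when one of them is. Section 7.3 turns this union into an instance of Cycle Packing with $k=O(s^2\log(rs))$. This is an OR-cross-composition from an NP-hard problem, which excludes a polynomial kernel unless NP ⊆ coNP/poly [5]. ∎

### A.3 Non-Parameterized Lower Bound

On unit disk graphs, both Cycle Packing and Odd Cycle Packing can be solved in $2^{O(\sqrt n)}$ time [3]. The *Satisfiability Hypothesis* states that, for every $\varepsilon>0$, 3-SAT on formulas with $s$ variables and clauses in total cannot be solved in time $2^{O(s^{1-\varepsilon})}$. It is unaffected by the reported algorithms for 3-SAT [24, 25].

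**Corollary 21.** *Under the Satisfiability Hypothesis, for every $\varepsilon>0$, neither Cycle Packing nor Odd Cycle Packing can be solved in time $2^{O(n^{1-\varepsilon})}$ on disk graphs with two radii.*

*Proof.* Take a formula in which every variable occurs and no clause contains a variable twice. Create two elements $(o,0)$ and $(o,1)$ for each occurrence $o$ of a variable.

The list of a variable contains, for each truth value $b$, the set of all $(o,b)$ with $o$ an occurrence of that variable. The list of a clause contains one set for each assignment of its variables that satisfies it. This set consists of the elements $(o,1-b_o)$, where $o$ ranges over the occurrences in the clause and $b_o$ is the value of the variable at $o$.

Pad all lists to length eight. Partitions of the universe then correspond to satisfying assignments. Lemma 18 with $d=3$ and $\mu=O(s)$ produces $O(s)$ disks. ∎
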